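\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\T}{\mathbb{T}}

\title[The zero-electron-mass limit beyond shock formation]
{The zero-electron-mass limit for bipolar Euler-Poisson systems beyond shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q31, 35Q35; Secondary: 35L65, 35B25.}
\keywords{Bipolar Euler-Poisson, zero-electron-mass limit, Boltzmann relation, relative energy, entropy solutions, compensated compactness}

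\begin{document}

\begin{abstract}
We justify the zero-electron-mass limit of the bipolar Euler-Poisson equations, without friction or viscosity, in a regime where the limit system need not have a strong solution. The electrons are compared, by relative energy, with the equilibrium determined by the instantaneous ion density. In a bounded domain of dimension at most three, this relative energy is controlled by its initial value and the mass ratio for as long as the ion density and stress obey suitable Lebesgue bounds. No derivative of the ion flow is needed, so the Boltzmann relation persists through shocks. For flows in a slab, and for radial flows in an annulus or a spherical shell, we prove these bounds for arbitrarily large bounded data. In these geometries we construct global entropy solutions. If the electrons are well prepared, every family of entropy solutions converges strongly along subsequences, on every finite time interval, to an entropy solution of the adiabatic electron system.
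\end{abstract}

\maketitle

\section{Introduction}

This work concerns the bipolar Euler-Poisson system
\begin{equation}\label{BEP}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P_1(\rho)&=-\rho\nabla\phi,\\
\partial_t n+\nabla\cdot(nv)&=0,\\
\eps\big(\partial_t(nv)+\nabla\cdot(nv\otimes v)\big)+\nabla P_2(n)&=n\nabla\phi,\\
-\Delta\phi&=\rho-n,
\end{split}
\end{equation}
posed in $\oo{0,T}\times\Omega$, with
\[
u\cdot\nu=v\cdot\nu=\nabla\phi\cdot\nu=0\quad\text{on }\partial\Omega .
\]
Here $\Omega\subseteq\mathbb R^d$, $d\le3$, is a smooth, bounded and connected domain with outer normal $\nu$. The pairs $(\rho,u)$ and $(n,v)$ are the densities and velocities of the ions and of the electrons in a plasma, $\phi$ is the electric potential, and $\eps\in\mathopen{]}0,1]$ is the ratio of electron mass to ion mass. The Debye length is fixed, and has been set to one by rescaling space and time.

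Since $\eps$ is small, electron inertia is usually discarded \cite{chen}. The fourth equation then reads $\nabla P_2(n)=n\nabla\phi$. We call this the Boltzmann relation, as it gives $n=e^\phi$ when $P_2(n)=n$. With $nH_2''(n)=P_2'(n)$, one arrives at the adiabatic electron system, or ion equation,
\begin{equation}\label{AE}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho u)&=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P_1(\rho)&=-\rho\nabla H_2'(n),\\
-\Delta H_2'(n)+n&=\rho,
\end{split}
\end{equation}
with $u\cdot\nu=\nabla H_2'(n)\cdot\nu=0$ on $\partial\Omega$. Small irrotational solutions of the ion equation in $\mathbb R^3$ are globally smooth \cite{GP}. Large solutions are expected to form shocks, and the model is also used to describe them.

The passage from \eqref{BEP} to \eqref{AE} is well understood while the limit is regular. For smooth solutions we refer to Grenier, Guo, Pausader and Suzuki \cite{GGPS}, who also treat an initial layer in $\mathbb R^3$, and to Xi and Zhao \cite{XZ}. The case of a prescribed ion density is studied in \cite{ACJP,XuZ}. Alves and Tzavaras \cite{AT} proved that dissipative weak solutions of \eqref{BEP} converge to a given strong solution of \eqref{AE} that is bounded away from vacuum. Their work is our starting point. For weak solutions of models with momentum relaxation, the limit was considered under additional assumptions by Goudon, J\"ungel and Peng \cite{GJP}. In the kinetic derivations \cite{BGNS,FG}, collisions drive the electrons to equilibrium. Finally, for isothermal gases in one dimension, global entropy solutions of \eqref{BEP} and of \eqref{AE} were constructed separately in \cite{cordier} and \cite{CPeng}. To our knowledge, it has remained open whether \eqref{AE} is the limit of \eqref{BEP} once shocks are present. The difficulty is that \eqref{BEP} has no relaxation mechanism, so fast electron waves excited by a rough ion flow could accumulate over a time of order one.

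We show that they do not. Theorem \ref{thmA} requires no symmetry and no solution of \eqref{AE}. It states that electrons which start within $O(\sqrt\eps)$ of the Boltzmann relation remain so for as long as the ion density and stress satisfy Lebesgue bounds. In particular, it covers bounded ion flows with any pattern of shocks and vacuum regions. Theorem \ref{thmB} needs no such bound as a hypothesis. In a slab, an annulus or a spherical shell, and for bounded ion data of any size, global entropy solutions of \eqref{BEP} exist. For well-prepared electrons, they converge strongly along subsequences to global entropy solutions of \eqref{AE}. Isothermal electrons and monatomic ions are among the admissible pressure laws.

The proof rests on the relative energy method \cite{dafermos}, in the form developed for Euler-Poisson systems in \cite{LT,ATrelax,AT}. We keep the electron part of the functional of \cite{AT} and change the state with which the solution is compared. In place of a solution of \eqref{AE}, we take the equilibrium $\bar n(t)$ that the electrons would assume in the \emph{actual} ion density $\rho(t)$, much as one follows the instantaneous ground state in the adiabatic theorem \cite{kato}. The Poisson equation gains two derivatives, and each of the two ion equations costs one. As a result, the velocity that transports $\bar n$ is Lipschitz when the ions are merely bounded. The energy that the ions lose in shocks never enters the estimate. This separates the two species, and the ions can then be treated by compensated compactness.

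Section \ref{sec2} introduces the solutions and the comparison state. Section \ref{sec3} proves the Boltzmann relation in a general domain. Section \ref{sec4} treats planar and radial flows, and ends with the limitations of the results.

\section{The bipolar Euler-Poisson system}\label{sec2}

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and
\[
m=\rho u,\qquad \T=\rho u\otimes u+P_1(\rho)\mathbb I
\]
are the momentum and the stress of the ions.

\subsection{Pressure and internal energy}
We take
\[
P_1(\rho)=k_1\rho^{\gamma_1},\qquad P_2(n)=k_2n^{\gamma_2},\qquad k_1,k_2>0,\quad\gamma_1>1,\quad1\le\gamma_2\le2 .
\]
The internal energies are $H_i=P_i/(\gamma_i-1)$, except that $H_2(n)=k_2(n\log n-n+1)$ if $\gamma_2=1$. Let $\beta$ be the inverse of $H_2'$, extended by zero to $\mathopen{]}-\infty,0]$ when $\gamma_2>1$. Write
\[
H_2(n|\bar n)=H_2(n)-H_2(\bar n)-H_2'(\bar n)(n-\bar n),
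\]
and likewise for $P_2$. Then $P_2(n|\bar n)=(\gamma_2-1)H_2(n|\bar n)$. Since $H_2''$ is non-increasing, $H_2(n|\bar n)\ge\frac12k_2\gamma_2(n+\bar n)^{\gamma_2-2}(n-\bar n)^2$. For two densities of mass $M$, the Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{CK}
\|n-\bar n\|_1^2\le C(M)\int_\Omega H_2(n|\bar n)\,dx .
\end{equation}

\subsection{Energy identities}
Each species has its own energy balance, and shocks of that species can only dissipate its energy. For the electrons this reads
\begin{equation}\label{electronenergy}
\int_\Omega\tfrac\eps2n|v|^2+H_2(n)\,dx\Big|_0^t\le\int_0^t\!\!\int_\Omega nv\cdot\nabla\phi\,dxd\tau .
\end{equation}
The continuity equations and the Poisson equation formally yield
\begin{equation}\label{fieldenergy}
\int_\Omega\tfrac12|\nabla\phi|^2\,dx\Big|_0^t=\int_0^t\!\!\int_\Omega(m-nv)\cdot\nabla\phi\,dxd\tau .
\end{equation}
Adding these, the energy of the electrons and the field increases at most by the work of the ions:
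\begin{equation}\label{D}
\int_\Omega\tfrac\eps2n|v|^2+H_2(n)+\tfrac12|\nabla\phi|^2\,dx\Big|_0^t\le\int_0^t\!\!\int_\Omega m\cdot\nabla\phi\,dxd\tau .
\end{equation}

\subsection{Dissipative weak solutions}
A tuple $(\rho,u,n,v,\phi)$ is a \emph{dissipative weak solution} of \eqref{BEP} on $[0,T]$ if the following conditions hold.
\begin{enumerate}[(i)]
\item The densities are non-negative and have the same mass $M>0$. The functions $\rho,m,n,nv$ are weakly continuous in time with values in $L^1$, the total energy
\[
\int_\Omega\tfrac12\rho|u|^2+H_1(\rho)+\tfrac\eps2n|v|^2+H_2(n)+\tfrac12|\nabla\phi|^2\,dx
\]
is bounded on $[0,T]$, and $(\rho+n+|m|)|\nabla\phi|\in L^1(\oo{0,T}\times\Omega)$.
\item The equations hold weakly, with their initial and boundary conditions. The test functions are Lipschitz on $[0,T]\times\bar\Omega$, and those for the momentum equations are tangent to $\partial\Omega$.
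\item For almost every $t$ there is $\ell\in[1,2]$ such that $\nabla\phi(t)\in W^{1,\ell}(\Omega)\cap L^{\ell'}(\Omega)$.
\item Inequality \eqref{D} holds for almost every $t$.
\end{enumerate}
Condition (iii) only serves to write the electric force as the divergence of the Maxwell stress, and no bound for it is used. It is automatic for bounded densities ($\ell=2$), for the flows of Section \ref{sec4} ($\ell=1$), and whenever $\gamma_1,\gamma_2\ge\frac{2d}{d+1}$ ($\ell=\frac{2d}{d+1}$). Condition (iv) replaces the inequality for the total energy used in \cite{AT}, which by itself does not forbid the energy lost by the ions from reappearing in the electrons. Bounded solutions for which each species satisfies its own energy inequality fulfil (iv).

\subsection{The adiabatic state}
We shall use the standard estimates for the problem
\[
-\Delta w+bw=f-\nabla\cdot V\ \text{ in }\Omega,\qquad(\nabla w-V)\cdot\nu=0\ \text{ on }\partial\Omega .
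\]
For $1<q<\infty$, they read
\begin{equation}\label{ell}
\|w\|_{W^{2,q}}\le C\|f\|_q\quad\text{if }V=0,\qquad\|w\|_{W^{1,q}}\le C\|V\|_q\quad\text{if }f=0 .
\end{equation}
The constant depends on $b$ only through its positive upper and lower bounds. Indeed, $\|w\|_q\le\|f\|_q/\inf b$ in the first case, and the second case reduces to the first after subtracting the solution for $b=1$.

\begin{lemma}\label{lemPB}
Let $p>\max\{2,d\}$, and let $\rho\ge0$ have mass $M>0$ and satisfy $\|\rho\|_p\le K$. The problem
\begin{equation}\label{PB}
-\Delta\bar\phi+\beta(\bar\phi)=\rho\ \text{ in }\Omega,\qquad\nabla\bar\phi\cdot\nu=0\ \text{ on }\partial\Omega,
\end{equation}
has a unique solution in $W^{2,p}(\Omega)$. The density $\bar n=\beta(\bar\phi)$ has mass $M$, and
\[
\|\bar\phi\|_{W^{2,p}}\le C,\qquad C^{-1}\le\bar n\le C,
\]
where $C$ depends only on $\Omega,P_2,p,M,K$.
\end{lemma}

\begin{proof}
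Let $w_0$ be the solution with zero mean of the Neumann problem $-\Delta w_0=\rho-M/|\Omega|$, so that $\|w_0\|_\infty\le C$. The functions $w_0\pm\|w_0\|_\infty+H_2'(M/|\Omega|)$ are a supersolution and a subsolution of \eqref{PB}. If $\gamma_2>1$, we use the subsolution $0$ instead. There is a solution between the two, which is bounded in $L^\infty$ and hence in $W^{2,p}$. Integrating the equation gives the mass of $\bar n$. By the monotonicity of $\beta$, two solutions differ by a constant and have the same $\bar n$. Since $\bar n\not\equiv0$, they coincide.

The lower bound on $\bar n$ is clear if $\gamma_2=1$. If $1<\gamma_2\le2$, then $\beta(\bar\phi)\le\Lambda\bar\phi$ with a constant $\Lambda$, because $0\le\bar\phi\le C$ and $1/(\gamma_2-1)\ge1$. Hence
\[
\bar\phi\ge(\Lambda-\Delta)^{-1}\rho=\int_0^\infty e^{-\Lambda\tau}e^{\tau\Delta}\rho\,d\tau\ge C^{-1}M,
\]
since the Neumann heat kernel is bounded below by a positive constant for $\tau\in[1,2]$.
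\end{proof}

Consider a dissipative weak solution with $\rho$ bounded in $L^p(\Omega)$. For every $t$, define $\bar\phi(t)$ and $\bar n(t)$ by Lemma \ref{lemPB}, and set $b=\beta'(\bar\phi)=1/H_2''(\bar n)$. Finite energy gives $m(t)\in L^{2\gamma_1/(\gamma_1+1)}(\Omega)$. We can thus define $\chi(t)$ by
\begin{equation}\label{chi}
\int_\Omega\nabla\chi\cdot\nabla\zeta+b\chi\zeta\,dx=\int_\Omega m\cdot\nabla\zeta\,dx\qquad\forall\,\zeta\in C^1(\bar\Omega).
\end{equation}
Since $b\chi$ has zero mean, we can also define $\bar v(t)$ by
\begin{equation}\label{vbar}
\bar n\bar v=\nabla\Theta,\qquad-\Delta\Theta=b\chi,\qquad\nabla\Theta\cdot\nu=0 .
\end{equation}
We call $(\bar n,\bar v,\bar\phi)$ the \emph{adiabatic state} of $(\rho,u)$. At each time it is determined by $\rho$ and $m$ at that time. The relative energy of the electrons is
\begin{equation}\label{Phi}
\Phi(t)=\int_\Omega\tfrac\eps2n|v-\bar v|^2+H_2(n|\bar n)+\tfrac12|\nabla\psi|^2\,dx,\qquad\psi=\phi-\bar\phi .
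\end{equation}
The ion density cancels from the equation for $\psi$:
\begin{equation}\label{psi}
\Delta\psi=n-\bar n,\qquad\nabla\psi\cdot\nu=0 .
\end{equation}

\section{The Boltzmann relation for rough ion flows}\label{sec3}

Fix an exponent $p>\max\{2,d\}$, with $p\gamma_1>6$ if $d=3$. The only hypothesis on the ions in this section is
\begin{equation}\label{K}
\sup_{t\in[0,T]}\|\rho(t)\|_p+\int_0^T\|\T(t)\|_p\,dt\le K .
\end{equation}
It holds in particular when $\rho$ and $u$ are bounded. The ions are not required to satisfy any entropy condition.

\begin{theorem}\label{thmA}
There is a constant $C$, depending only on $\Omega,T,P_1,P_2,p,M,K$, such that every dissipative weak solution of \eqref{BEP} with mass $M$ that satisfies \eqref{K} obeys
\begin{equation}\label{mainest}
\Phi(t)\le C\big(\Phi(0)+\eps\big)\qquad\text{for almost every }t\in[0,T].
\end{equation}
In particular,
\[
\|n-\bar n\|_1^2+\|\nabla\phi-\nabla H_2'(\bar n)\|_2^2\le C\big(\Phi(0)+\eps\big).
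\]
\end{theorem}

For example, $\Phi(0)=O(\eps)$ if the data are bounded and $n(0)=\bar n(0)$. In the next statement, a superscript marks the dependence on $\eps$.

\begin{corollary}\label{corA}
Consider a sequence of such solutions with $\eps\to0$, with $M$ and $K$ fixed, and with $\Phi^\eps(0)\to0$. Along a subsequence, $\rho^\eps(t)\rightharpoonup\rho(t)$ in $L^p(\Omega)$ for every $t$. If $\bar n$ and $\bar\phi=H_2'(\bar n)$ solve \eqref{PB} for this $\rho$, then
\[
\bar\phi^\eps\to\bar\phi\ \text{ in }C\big([0,T];C^1(\bar\Omega)\big),\qquad n^\eps\to\bar n\ \text{ in }L^\infty(0,T;L^1),\qquad\nabla\phi^\eps\to\nabla\bar\phi\ \text{ in }L^\infty(0,T;L^2).
\]
Moreover, $\rho^\eps\nabla\phi^\eps\to\rho\nabla H_2'(\bar n)$ in the sense of distributions.
\end{corollary}

The proofs occupy the next three subsections, where $C$ denotes constants with the dependence stated in Theorem \ref{thmA}.

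\subsection{Regularity of the adiabatic state}
Set $G(t)=1+\|\T(t)\|_p$, which belongs to $L^1(0,T)$. H\"older's inequality and \eqref{K} give
\begin{equation}\label{mG}
\|m\|_p^2\le\|\rho\|_p\,\big\|\rho|u|^2\big\|_p\le CG,\qquad\|\rho\|_{p\gamma_1}\le CG .
\end{equation}
Choose $q\in\mathopen{]}d,p]$ such that
\begin{equation}\label{emb}
W^{1,q'}(\Omega)\subseteq L^\mu(\Omega),\qquad\frac1\mu=\frac12-\frac1{p\gamma_1}.
\end{equation}
If $d\le2$, one can take $q=p$. If $d=3$, the condition is $\frac1q\ge\frac16+\frac1{p\gamma_1}$, which holds for $q$ close to $3$.

\begin{lemma}\label{lemreg}
Under \eqref{K}, one has $\bar\phi\in W^{1,2}(0,T;W^{1,p})$ and $\bar v\in L^2(0,T;W^{2,p})\cap W^{1,1}(0,T;W^{1,q})$. Moreover,
\[
\partial_t\bar\phi=\chi,\qquad\partial_t\bar n+\nabla\cdot(\bar n\bar v)=0,
\]
and, for almost every $t$,
\begin{equation}\label{reg}
\|\chi\|_{W^{1,p}}+\|\bar v\|_{W^{2,p}}\le CG^{1/2},\qquad\|\partial_t\bar v\|_{W^{1,q}}\le CG\big(1+\|\nabla\phi\|_2\big).
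\end{equation}
\end{lemma}

\begin{proof}
By the continuity equation of the ions, $w=\bar\phi(t_2)-\bar\phi(t_1)$ solves the linear problem of \eqref{ell} with $f=0$ and $V=\int_{t_1}^{t_2}m\,d\tau$. The coefficient is a difference quotient of $\beta$, which is bounded above and below by Lemma \ref{lemPB}. Hence $\|w\|_{W^{1,p}}\le C\int_{t_1}^{t_2}\|m\|_p\,d\tau$. It follows that $\bar\phi\in W^{1,2}(0,T;W^{1,p})$ and that $\partial_t\bar\phi$ solves \eqref{chi}. Thus $\partial_t\bar\phi=\chi$, and $\partial_t\bar n=b\chi=-\nabla\cdot(\bar n\bar v)$.

Both $\bar n^{-1}$ and $b$ are bounded in the algebra $W^{2,p}$. Therefore
\[
\|\bar v\|_{W^{2,p}}\le C\|\nabla\Theta\|_{W^{2,p}}\le C\|\chi\|_{W^{1,p}}\le C\|m\|_p,
\]
which gives the first estimate in \eqref{reg}.

For the second, let $t_1,t_2\in[0,T]$ and $f\in C^\infty(\bar\Omega)$, and solve $-\Delta\zeta+b(t_1)\zeta=f$ with $\nabla\zeta\cdot\nu=0$. Then $\zeta\in C^2(\bar\Omega)$ and $\|\zeta\|_{W^{2,q'}}\le C\|f\|_{q'}$. The field $\nabla\zeta$ is tangent to the boundary, so it is admissible in the momentum equation of the ions. Combining that equation with \eqref{chi} at both times gives
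\begin{equation}\label{diffchi}
\begin{split}
\int_\Omega\big(\chi(t_2)-\chi(t_1)\big)f\,dx={}&\int_{t_1}^{t_2}\!\!\int_\Omega\T:\nabla^2\zeta-\rho\nabla\phi\cdot\nabla\zeta\,dxd\tau\\
&-\int_\Omega\big(b(t_2)-b(t_1)\big)\chi(t_2)\zeta\,dx .
\end{split}
\end{equation}
By \eqref{mG}, \eqref{emb} and duality,
\[
\|\chi(t_2)-\chi(t_1)\|_q\le C\Big|\int_{t_1}^{t_2}G\big(1+\|\nabla\phi\|_2\big)+\|\chi(\tau)\|_\infty\|\chi(t_2)\|_q\,d\tau\Big| .
\]
Fixing one time $t_2$ with $m(t_2)\in L^p$ shows that $\chi$ is bounded in $L^q$ on all of $[0,T]$. The same inequality then shows that $\chi$ is absolutely continuous on $[0,T]$ with values in $L^q$, and that $\|\partial_t\chi\|_q\le CG(1+\|\nabla\phi\|_2)$. Finally,
\begin{equation}\label{dtv}
-\Delta\partial_t\Theta=b\,\partial_t\chi+\beta''(\bar\phi)\chi^2,\qquad\partial_t\bar v=\frac{\nabla\partial_t\Theta-b\chi\bar v}{\bar n},
\end{equation}
and the second estimate follows from elliptic regularity.
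\end{proof}

For later use, note that \eqref{diffchi} gives, for almost every $t$,
\begin{equation}\label{dtchi}
\int_\Omega\partial_t\chi\,(-\Delta\zeta+b\zeta)\,dx=\int_\Omega\T:\nabla^2\zeta-\rho\nabla\phi\cdot\nabla\zeta-\beta''(\bar\phi)\chi^2\zeta\,dx
\end{equation}
for all $\zeta\in W^{2,q'}(\Omega)$ with $\nabla\zeta\cdot\nu=0$.

\subsection{Relative energy inequality}
Let $\bar e=\partial_t\bar v+(\bar v\cdot\nabla)\bar v$ be the acceleration of the adiabatic state.

\begin{proposition}\label{propREI}
Under \eqref{K}, for almost every $t\in[0,T]$,
\begin{equation}\label{REI}
\Phi(t)-\Phi(0)\le\Sigma_1(t)+\Sigma_2(t)+\Sigma_3(t)+\Sigma_*(t),
\end{equation}
where
\begin{align*}
\Sigma_1(t)&=-\int_0^t\!\!\int_\Omega\eps n\nabla\bar v:(v-\bar v)\otimes(v-\bar v)\,dxd\tau,&
\Sigma_2(t)&=-\int_0^t\!\!\int_\Omega P_2(n|\bar n)\nabla\cdot\bar v\,dxd\tau,\\
\Sigma_*(t)&=\int_0^t\!\!\int_\Omega\nabla\bar v:\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\mathbb I\big)\,dxd\tau,&
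\Sigma_3(t)&=-\int_0^t\!\!\int_\Omega\eps n(v-\bar v)\cdot\bar e\,dxd\tau .
\end{align*}
\end{proposition}

\begin{proof}
We first subtract the energy of the adiabatic state from \eqref{D}. Testing \eqref{psi} with $\bar\phi=H_2'(\bar n)$ shows that
\[
\int_\Omega H_2(n)-H_2(\bar n)+\tfrac12|\nabla\phi|^2-\tfrac12|\nabla\bar\phi|^2\,dx=\int_\Omega H_2(n|\bar n)+\tfrac12|\nabla\psi|^2\,dx .
\]
By Lemma \ref{lemreg} and \eqref{chi},
\[
\frac d{dt}\int_\Omega H_2(\bar n)+\tfrac12|\nabla\bar\phi|^2\,dx=\int_\Omega b\chi\bar\phi+\nabla\chi\cdot\nabla\bar\phi\,dx=\int_\Omega m\cdot\nabla\bar\phi\,dx .
\]
Consequently,
\begin{equation}\label{step1}
\int_\Omega\tfrac\eps2n|v|^2+H_2(n|\bar n)+\tfrac12|\nabla\psi|^2\,dx\Big|_0^t\le\int_0^t\!\!\int_\Omega m\cdot\nabla\psi\,dxd\tau .
\end{equation}

Next, test the momentum equation of the electrons with $\bar v$, and their continuity equation with $\frac\eps2|\bar v|^2$. Lemma \ref{lemreg} justifies this after a mollification in time. Combining the results with \eqref{step1} yields
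\begin{equation}\label{step2}
\Phi(t)-\Phi(0)\le\Sigma_1(t)+\Sigma_3(t)+\int_0^t\!\!\int_\Omega m\cdot\nabla\psi-P_2(n)\nabla\cdot\bar v-n\nabla\phi\cdot\bar v\,dxd\tau .
\end{equation}

It remains to show that the part of the last integral which is linear in the perturbation vanishes. We have
\begin{equation}\label{expand}
\begin{split}
P_2(n)\nabla\cdot\bar v+n\nabla\phi\cdot\bar v={}&\nabla\cdot\big(P_2(\bar n)\bar v\big)+(n-\bar n)H_2''(\bar n)\nabla\cdot(\bar n\bar v)+\bar n\bar v\cdot\nabla\psi\\
&+P_2(n|\bar n)\nabla\cdot\bar v+(n-\bar n)\nabla\psi\cdot\bar v .
\end{split}
\end{equation}
The first term on the right has zero integral, and the second equals $-(n-\bar n)\chi$. By \eqref{psi}, \eqref{vbar} and \eqref{chi},
\[
\int_\Omega-(n-\bar n)\chi+\bar n\bar v\cdot\nabla\psi\,dx=\int_\Omega\nabla\chi\cdot\nabla\psi+b\chi\psi\,dx=\int_\Omega m\cdot\nabla\psi\,dx .
\]
Here $\psi\in H^1(\Omega)$ is admissible in \eqref{chi} because $p>2$. This term cancels the work of the ions in \eqref{step2}. The fourth term of \eqref{expand} gives $\Sigma_2$.

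For the last term, condition (iii) and $\bar\phi\in W^{2,p}$ imply that $\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2\mathbb I$ belongs to $W^{1,1}(\Omega)$. Its divergence is $(n-\bar n)\nabla\psi$. We integrate by parts, and no boundary term appears since $\nabla\psi\cdot\nu=\bar v\cdot\nu=0$. This gives $\Sigma_*$.
\end{proof}

\subsection{Bounds for the relative energy}
Since $W^{2,p}\subseteq W^{1,\infty}$, the first estimate in \eqref{reg} gives
\begin{equation}\label{quad}
|\Sigma_1(t)|+|\Sigma_2(t)|+|\Sigma_*(t)|\le C\int_0^tG\,\Phi\,d\tau .
\end{equation}
Moreover, $W^{1,q}\subseteq L^\infty$ and $\|\nabla\phi\|_2\le C(1+\Phi^{1/2})$, so that $\|\bar e\|_\infty\le CG(1+\Phi^{1/2})$. As $\eps\|n(v-\bar v)\|_1\le(2M\eps\Phi)^{1/2}$ and $\eps\le1$, we find
\[
|\Sigma_3(t)|\le C\int_0^tG\,(\eps\Phi)^{1/2}\big(1+\Phi^{1/2}\big)\,d\tau\le C\int_0^tG\,(\eps+\Phi)\,d\tau .
\]
Inserting these bounds in \eqref{REI} and applying Gronwall's lemma proves \eqref{mainest}. The last assertion of Theorem \ref{thmA} follows from \eqref{CK}.

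In the setting of Corollary \ref{corA}, $\bar\phi^\eps$ is bounded in $L^\infty(0,T;W^{2,p})\cap W^{1,2}(0,T;W^{1,p})$. A subsequence therefore converges in $C([0,T];C^1(\bar\Omega))$. Then $\rho^\eps(t)=-\Delta\bar\phi^\eps(t)+\beta(\bar\phi^\eps(t))$ converges weakly in $L^p$, and \eqref{PB} passes to the limit. The other assertions follow from Theorem \ref{thmA} and $p>2$. \qed

\section{Zero-electron-mass limit for entropy solutions}\label{sec4}

From now on, either $d=1$ and $\Omega=I=\oo{r_0,r_1}$, or $d\in\{2,3\}$, $\Omega=\{r_0<|x|<r_1\}$ with $r_0>0$, and the flow is radial. Vector fields are identified with their radial components. Set $A(r)=r^{d-1}$, $a=A'/A$ and $M_0=\int_IA\rho\,dr$. The Poisson equation gives
\begin{equation}\label{field}
A\,\partial_r\phi=\int_{r_0}^r(n-\rho)A\,dr',\qquad\text{hence}\qquad|\partial_r\phi|\le M_0/\min A .
\end{equation}
Each species solves a system of the form
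\begin{equation}\label{E}
\partial_t(A\rho)+\partial_r(A\rho u)=0,\qquad\partial_t(A\rho u)+\partial_r(A\rho u^2)+A\,\partial_rP(\rho)=A\rho F .
\end{equation}
For the ions $(P,F)=(P_1,-\partial_r\phi)$, and for the electrons $(P,F)=(P_2,\partial_r\phi)/\eps$. Averaging test functions over spheres shows that weak solutions of these equations are weak solutions in $\Omega$. Since $\partial_t(A\partial_r\phi)=A(m-nv)$, identity \eqref{fieldenergy} holds for them, and \eqref{D} is equivalent to \eqref{electronenergy}.

We recall the weak entropies of \eqref{E} for $P=k\rho^\gamma$, $\gamma>1$, from \cite{LPT}. Let
\[
\theta=\tfrac{\gamma-1}2,\qquad c=\theta^{-1}\sqrt{k\gamma}\,\rho^\theta,\qquad z=|u|+c,\qquad\xi=u+cs .
\]
Let $\langle\cdot\rangle$ be the average over $s\in[-1,1]$ with respect to the probability measure proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds$. For a function $g$ of one variable, set
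\[
\eta^g=\rho\langle g(\xi)\rangle,\qquad Q^g=\rho\langle(u+\theta cs)g(\xi)\rangle,\qquad S^g=\theta\rho c\,\big\langle s\big(g(\xi)-ug'(\xi)\big)\big\rangle .
\]
If $g$ is convex, then $\eta^g$ is a convex function of $(\rho,m)$. Smooth solutions of \eqref{E} satisfy
\[
\partial_t(A\eta^g)+\partial_r(AQ^g)=A'S^g+AF\eta^{g'} .
\]
The choices $g=1,\ \xi,\ \frac12\xi^2$ give the balances of mass, momentum and energy, and $S^1=S^{\xi^2}=0$.

A pair $(\rho,u)$ is an \emph{entropy solution} of \eqref{E}, with bounded data $(\rho_0,u_0)$ and bounded acceleration $F$, if $\rho(1+z)^j\in L^\infty(0,T;L^1(I))$ for all $j$ and
\begin{equation}\label{ent}
\int_0^T\!\!\int_IA\big(\eta^g\partial_t\varphi+Q^g\partial_r\varphi\big)+\big(A'S^g+AF\eta^{g'}\big)\varphi\,drdt+\int_IA\,\eta^g(\rho_0,u_0)\,\varphi(0)\,dr\ge0 .
\end{equation}
This is required for every convex $g\in C^2(\mathbb R)$ with $g''$ of polynomial growth and every Lipschitz $\varphi\ge0$ with $\varphi(T)=0$, provided that $g$ is even or that $\varphi$ vanishes on $\partial I$. The even case expresses the boundary condition at the walls.

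An entropy solution of \eqref{BEP} is a planar or radial dissipative weak solution whose ions form an entropy solution of \eqref{E}. An entropy solution of \eqref{AE} is an entropy solution of \eqref{E} with $P=P_1$ and $F=-\partial_rH_2'(\bar n)$, where $\bar n$ is given by \eqref{PB}.

\begin{theorem}\label{thmB}
Let $1\le\gamma_2\le2$ and $\gamma_1>1$, with $\gamma_1\le2$ if $d\ge2$. Let $\rho_0\ge0$ and $u_0$ be bounded, with $\rho_0$ of mass $M>0$. For each $\eps$, let $n_0^\eps\ge0$ and $v_0^\eps$ be bounded, with $n_0^\eps$ of mass $M$.
\begin{enumerate}[(i)]
\item For each $\eps$, system \eqref{BEP} has an entropy solution with these data, defined for all $t\ge0$.
\item Let $T>0$ be arbitrary, and take any family of entropy solutions with these data. There is $C$ independent of $\eps$ such that
\[
\|\Phi^\eps\|_{L^\infty(0,T)}\le C\big(\Phi^\eps(0)+\eps\big).
\]
If $\Phi^\eps(0)\to0$, every sequence $\eps\to0$ has a subsequence along which
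\begin{align*}
(\rho^\eps,\rho^\eps u^\eps)&\to(\rho,\rho u)&&\text{in }L^\ell(\oo{0,T}\times\Omega)\text{ for all }\ell<\infty,\\
n^\eps&\to\bar n&&\text{in }L^\infty(0,T;L^1(\Omega)),\\
\nabla\phi^\eps&\to\nabla H_2'(\bar n)&&\text{in }L^\infty(\oo{0,T}\times\Omega),
\end{align*}
where $(\rho,u,\bar n)$ is an entropy solution of \eqref{AE} with data $(\rho_0,u_0)$.
\item If $\Phi^\eps(0)=o(\eps)$, then $\|\Phi^\eps\|_{L^\infty(0,T)}=o(\eps)$. Along the same subsequence, $n^\eps v^\eps\to\bar n\bar v$ in $L^\infty(0,T;L^1(\Omega))$, where $\bar v$ is the adiabatic velocity of $(\rho,u)$.
\end{enumerate}
\end{theorem}

The data may be discontinuous and may contain vacuum. The choice $n_0^\eps=\bar n(0)$, $v_0^\eps=\bar v(0)$ gives $\Phi^\eps(0)=0$. A diagonal argument in $T$ thus produces a global entropy solution of \eqref{AE} for all such ion data.

\subsection{Moment estimates}
We first verify \eqref{K}. In the radial case, the source $A'S^g$ grows faster than the entropy $\eta^g$. We absorb it by adding an odd entropy, weighted by a primitive of the density. That primitive is the multiplier classically used to improve the integrability of the pressure, as in \cite[Lemma 3.3]{CP}. The friction $f$ in the next statement is needed only for the existence proof.

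\begin{lemma}\label{lemmom}
Let $\gamma>1$, with $\gamma\le2$ if $d\ge2$, and let $j\ge4$ be even. Let $(\rho,u)$ be an entropy solution of \eqref{E} with $F=F_1-f$, where $|F_1|\le F_0$, $fu\ge0$, and $f=0$ wherever $|u|\le L$. There are constants $L_j$ and $C_j$, depending only on $j,T,\Omega,P,M_0,F_0$ and the sup norm of the data, such that $L\ge L_j$ implies
\[
\int_I\rho(1+z)^j\,dr\le C_j\qquad\text{for almost every }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $\rho_*=M_0/\int_IA\,dr$ and
\[
y(t,r)=-\frac1{M_0}\int_{r_0}^r(\rho-\rho_*)A\,dr' .
\]
Then $|y|\le1$, $y$ vanishes on $\partial I$, and
\[
\partial_ty=A\rho u/M_0,\qquad\partial_ry=-A(\rho-\rho_*)/M_0 .
\]
These derivatives and all the entropies lie in every $L^\ell$, $\ell<\infty$. By density, \eqref{ent} extends to test functions with the regularity of $y$.

Let $g_1=\Lambda\xi^{j-1}$ and $g_0=\xi^j+B(1+\xi^2)$. The constant $\Lambda\ge1$ is chosen below, and $B=B(\Lambda,j)$ is so large that $|g_1''|\le g_0''$ and $|g_1|\le\frac12g_0$. Write
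\[
g_0+yg_1=y_+(g_0+g_1)+y_-(g_0-g_1)+(1-|y|)g_0 .
\]
Each of the three terms, multiplied by a cut-off in time, is admissible in \eqref{ent}. Adding the three inequalities shows that $Y=\int_IA(\eta^{g_0}+y\eta^{g_1})\,dr$ satisfies
\begin{equation}\label{Y}
\begin{split}
Y(t)-Y(0)\le\int_0^t\!\!\int_I&-\frac{A^2\rho}{M_0}\big(Q^{g_1}-u\eta^{g_1}\big)+A'S^{g_0}\\
&+\frac{A^2\rho_*}{M_0}Q^{g_1}+A'yS^{g_1}+AF\big(\eta^{g_0'}+y\eta^{g_1'}\big)\,drd\tau .
\end{split}
\end{equation}
Below, $C$ is independent of $\Lambda$. The odd moments of $s$ vanish, so the binomial formula gives
\begin{equation}\label{binom}
\langle\xi^j\rangle\ge C^{-1}z^j,\qquad\langle s\xi^{j-1}\rangle\ge C^{-1}cz^{j-2},\qquad u\langle\xi^{j-1}\rangle\ge C^{-1}u^2z^{j-2}.
\end{equation}
In particular, $Y\ge C^{-1}\int_I\rho(1+z)^j\,dr$ and
\[
\rho\big(Q^{g_1}-u\eta^{g_1}\big)=\Lambda\theta\rho^2c\,\langle s\xi^{j-1}\rangle\ge C^{-1}\Lambda\rho^2c^2z^{j-2}.
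\]

The term $A'S^{g_0}$ is absent if $d=1$. Otherwise we use $S^{g_0}=S^{\xi^j}$. Since $\langle s\rangle=0$, the mean value theorem gives $|S^{g_0}|\le C\rho c^2z^{j-1}$. If $\rho\ge z$, this is at most $C\rho^2c^2z^{j-2}$. If $\rho<z$, then $c^2=C\rho^{\gamma-1}\le C(1+z)$, because $\gamma\le2$. In either case,
\[
|S^{g_0}|\le C\rho^2c^2z^{j-2}+C\rho(1+z)^j .
\]
We can therefore fix $\Lambda$ so that the first line of the integrand in \eqref{Y} is at most $C\rho(1+z)^j$.

With $F_1$ in place of $F$, the second line is bounded by $C(\Lambda)\rho(1+z)^j$. As for the friction, \eqref{binom} gives $\operatorname{sgn}(u)\,\eta^{g_0'}\ge C^{-1}\rho|u|z^{j-2}$, whereas $|\eta^{g_1'}|\le C\Lambda\rho z^{j-2}$. Its contribution is thus non-positive once $L$ is large. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Compactness}
We use the compactness framework of Chen and Perepelitsa \cite[Sections 5--8]{CP}, which extends that of LeFloch and Westdickenberg \cite{LW}; see also \cite{CHLWW}.

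\smallskip
\noindent\textbf{(CP)} \emph{Let $\gamma>1$. Suppose that $\rho_k^{\gamma+1}+\rho_k|u_k|^3$ is bounded in $L^1_{\rm loc}(\oo{0,T}\times I)$, and that $\partial_t\eta^g(\rho_k,u_k)+\partial_rQ^g(\rho_k,u_k)$ is precompact in $H^{-1}_{\rm loc}$ for every $g\in C^2_c(\mathbb R)$. Then a subsequence of $(\rho_k,\rho_ku_k)$ converges almost everywhere.}

\begin{lemma}\label{lemcomp}
Let $(\rho_k,u_k)$ be entropy solutions of \eqref{E} with the same data and with accelerations $F_k$. Suppose that $\rho_k(1+z_k)^j$ is bounded in $L^\infty(0,T;L^1)$ for every $j$, and that $\rho_k|F_k|(1+z_k)$ is bounded in $L^1$. Then there are a subsequence and a pair $(\rho,u)$, obeying the same moment bounds, such that
\[
h(\rho_k,u_k)\to h(\rho,u)\quad\text{in }L^\ell(\oo{0,T}\times I),\quad\ell<\infty,
\]
for every continuous function $h$ with $|h|\le C\rho(1+z)^j$ for some $j$.
\end{lemma}

\begin{proof}
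Consider the distributions
\[
D_k^g=A'S^g+AF_k\eta^{g'}-\partial_t(A\eta^g)-\partial_r(AQ^g),
\]
evaluated at $(\rho_k,u_k)$. They are linear in $g$, and non-negative when $g$ is convex. Taking $\varphi=\varphi(t)$ in \eqref{ent} bounds the total mass of $D_k^{\xi^2}$. For $g\in C^2_c(\mathbb R)$ we have $|D_k^g|\le\frac12\|g''\|_\infty D_k^{\xi^2}$. Hence $\partial_t\eta^g+\partial_rQ^g$ is bounded in the space of measures. It is also bounded in $W^{-1,\ell}$ for every $\ell<\infty$, and so it is precompact in $H^{-1}_{\rm loc}$ by Murat's lemma \cite{murat}.

By (CP), $(\rho_k,\rho_ku_k)\to(\rho,m)$ almost everywhere along a subsequence. Set $u=m/\rho$ where $\rho>0$, and $u=0$ elsewhere. The moment bounds pass to the limit by Fatou's lemma, and they bound $h(\rho_k,u_k)$ in every $L^\ell$. On $\{\rho>0\}$ this sequence converges almost everywhere. On $\{\rho=0\}$ it tends to zero in $L^1$, by the Cauchy-Schwarz inequality and $|h|\le C\rho^{1/2}\cdot\rho^{1/2}(1+z)^j$. The claim follows.
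\end{proof}

\subsection{Passage to the limit}
We prove part (ii) of Theorem \ref{thmB}. By \eqref{field}, the acceleration of the ions is bounded independently of $\eps$. Lemma \ref{lemmom}, with $f=0$, then bounds all their moments independently of $\eps$. In particular,
\begin{equation}\label{unif}
\|\rho^\eps\|_{L^\infty(0,T;L^p)}+\|\T^\eps\|_{L^\infty(0,T;L^p)}\le C_p\qquad\text{for every }p<\infty .
\end{equation}
Theorem \ref{thmA}, with $p=7$, gives the estimate for $\Phi^\eps$.

Suppose now that $\Phi^\eps(0)\to0$. Lemma \ref{lemcomp} gives the convergence of the ions, and Corollary \ref{corA} gives that of $n^\eps$ and of $\bar\phi^\eps$. By \eqref{psi},
\begin{equation}\label{psiinf}
A\,\partial_r\psi^\eps=\int_{r_0}^r(n^\eps-\bar n^\eps)A\,dr',\qquad\text{hence}\qquad\|\nabla\psi^\eps\|_\infty\le C\|n^\eps-\bar n^\eps\|_1 .
\end{equation}
Thus $\nabla\phi^\eps\to\nabla H_2'(\bar n)$ in $L^\infty$. Every term of \eqref{ent} now passes to the limit, so $(\rho,u,\bar n)$ is an entropy solution of \eqref{AE}. \qed

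\subsection{Convergence of the electron current}
We prove part (iii). It suffices to argue along a subsequence as in (ii). By \eqref{REI}, \eqref{quad} and Gronwall's lemma,
\begin{equation}\label{oeps}
\eps^{-1}\|\Phi^\eps\|_{L^\infty(0,T)}\le C\eps^{-1}\Phi^\eps(0)+C\sup_{t\le T}\Big|\int_0^t\!\!\int_\Omega J^\eps\cdot\bar e^\eps\,dxd\tau\Big|,\qquad J^\eps=n^\eps(v^\eps-\bar v^\eps).
\end{equation}
By (ii) we have $\Phi^\eps\le C\eps$, so $J^\eps$ is bounded in $L^\infty(0,T;L^1)$.

We claim that $\bar e^\eps$ converges in $L^1(0,T;C(\bar\Omega))$. Along a further subsequence and for almost every $t$, the functions $\rho^\eps(t)$, $m^\eps(t)$, $\T^\eps(t)$ converge in every $L^p$, and $\nabla\phi^\eps(t)$ converges uniformly. The elliptic problems \eqref{PB}, \eqref{chi}, \eqref{vbar}, \eqref{dtchi} and \eqref{dtv} depend continuously on these data. Hence $\bar v^\eps(t)$ converges in $W^{2,p}$, and $\partial_t\bar v^\eps(t)$ converges in $W^{1,q}$. By \eqref{reg} and \eqref{unif}, both are bounded uniformly in $t$. The claim follows by dominated convergence.

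It is therefore enough to estimate the integral in \eqref{oeps} with $\bar e^\eps$ replaced by a fixed smooth planar or radial field $e$. Differentiating \eqref{psiinf} in time gives
\[
J^\eps=-\partial_t\nabla\psi^\eps-(n^\eps-\bar n^\eps)\bar v^\eps .
\]
After an integration by parts in time, $\int_0^t\int_\Omega J^\eps\cdot e\,dxd\tau=O(\sqrt\eps)$ uniformly in $t$. This proves that $\|\Phi^\eps\|_{L^\infty(0,T)}=o(\eps)$, and so $J^\eps\to0$ in $L^\infty(0,T;L^1)$. The fields $\bar v^\eps$ are uniformly Lipschitz in $(t,x)$ and therefore converge uniformly to $\bar v$. Hence $n^\eps v^\eps=J^\eps+n^\eps\bar v^\eps\to\bar n\bar v$. \qed

\subsection{Existence of entropy solutions}
We prove part (i) by a fractional step method, in the spirit of \cite{DCL}. The parameter $\eps$ is fixed. The building block is the existence theorem for the planar system without force \cite{diperna,DCL,LPT,LPS}; see \cite[Section 2]{CHW} for a statement.

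\smallskip
\noindent\textbf{(E)} \emph{Let $\gamma>1$, $A=1$ and $F=0$. For data on $\mathbb R$ with $z\le Z$, there is a global solution with $z\le Z$ that satisfies the entropy inequalities for all convex $g$.}
\smallskip

This solution can be obtained as a vanishing viscosity limit, and it then inherits the periodicity and the parity of the data. Extend data on $I$ across the walls, evenly for $\rho$ and oddly for $u$. Then (E) provides an entropy solution on $I$ in the sense of \eqref{ent}, with $A=1$ and $F=0$. We first assume that $\gamma_2>1$, so that both species are treated alike.

\smallskip
\emph{Step 1: the scheme.} Fix $L>0$, and give each species the friction
\[
f=\theta\|a\|_\infty\,c\,(|u|-L)_+\operatorname{sgn}u,
\]
which vanishes if $d=1$. Let $h>0$ and $t_i=ih$. At time $t_i$, compute $\partial_r\phi$ from \eqref{field}, with the integral truncated to $[-M_0,M_0]$. Let $F^i$ be the resulting acceleration of the species, so that $|F^i|\le F_0$. At each point $r$, replace the state by the solution at time $h$ of
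\begin{equation}\label{ode}
\dot\rho=-a\rho u,\qquad\dot u=F^i-f .
\end{equation}
Then evolve by (E) on $[t_i,t_{i+1}\mathclose{[}$, and repeat. Denote the result by $U_h=(\rho_h,m_h)$.

Along \eqref{ode} we have $\dot c=-\theta auc$, and hence
\[
\dot z\le F_0+\theta\|a\|_\infty Lc .
\]
Thus $z_h$ is bounded on $[0,T]$ independently of $h$. At time $t_i$, the entropy $\eta^g$ jumps by
\begin{equation}\label{jump}
h\Big(a(S^g-Q^g)+(F^i-f)\eta^{g'}\Big)+o(h),
\end{equation}
uniformly, where the expression is evaluated at $U_h(t_i-)$. By weak lower semicontinuity, the entropy inequalities of (E) hold up to the end of each time step, and so they can be summed over the steps.

\smallskip
\emph{Step 2: the limit $h\to0$.} The jumps are $O(h)$. As in Lemma \ref{lemcomp}, the entropy productions are therefore bounded measures, and $U_h\to U$ almost everywhere along a subsequence, by (CP).

To pass to the limit in \eqref{jump}, we need convergence at the grid times. Let $\tau_h(t)$ be the last grid time before $t$. The equations imply that $U_h(\tau_h(t)-)\rightharpoonup U(t)$. Let $\mathcal E_h(t)=\int_I\eta^{\xi^2}(U_h(t))\,dr$, and define $\mathcal E$ from $U$ in the same way. For almost every $\tau<\tau_h(t)$,
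\[
\mathcal E_h(\tau_h(t)-)\le\mathcal E_h(\tau)+C(t-\tau+h).
\]
Average this over $\tau\in[t-2\kappa,t-\kappa]$, let $h\to0$, and then let $\kappa\to0$. At every Lebesgue point of $\mathcal E$ we obtain $\limsup_{h\to0}\mathcal E_h(\tau_h(t)-)\le\mathcal E(t)$. The energy is strictly convex on the compact convex set $\{z\le Z\}$. It follows that $U_h(\tau_h(t)-)\to U(t)$ in $L^1(I)$ for almost every $t$.

The sums of the jumps \eqref{jump} thus converge to the corresponding time integrals. Replacing the test function $\varphi$ by $A\varphi$, we obtain \eqref{ent}, with the acceleration of each species reduced by $f$. In particular both masses are conserved, so the truncation in \eqref{field} is inactive.

\smallskip
\emph{Step 3: the limit $L\to\infty$.} Lemma \ref{lemmom} bounds each moment of each species uniformly for large $L$. The friction disappears in the limit, since
\[
\rho|f|(1+z)^j\le CL^{-1}\rho(1+z)^{j+3}.
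\]
By Lemma \ref{lemcomp} and \eqref{field}, a subsequence converges to a solution of \eqref{BEP} in which both species satisfy \eqref{ent}. The choice $g=\frac12\xi^2$ gives \eqref{electronenergy}. The scheme does not depend on $T$, so diagonal subsequences yield a solution for all $t\ge0$.

\smallskip
\emph{Step 4: isothermal electrons.} Let $\gamma_2=1$ and $c_0^2=k_2/\eps$. In the unknowns $N=An$ and $v$, the electron equations are the planar isothermal equations with sound speed $c_0$ and bounded acceleration
\[
F=\eps^{-1}\partial_r\phi+c_0^2a .
\]
We replace (E) and (CP) by the results of Huang and Wang \cite{HW}, also stated in \cite[Section 2.2]{CHW}. For data with $|v|+c_0\log N\le Z$, vanishing viscosity produces a solution with the same bound. It satisfies the entropy inequalities for the energy and for the convex entropies
\[
\eta_\alpha=N^{\frac1{1-\alpha^2}}\exp\Big(\frac{\alpha v}{c_0(1-\alpha^2)}\Big),\qquad|\alpha|<1,
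\]
whose fluxes are $(v+c_0\alpha)\eta_\alpha$. Moreover, a sequence with a uniform bound of this kind has an almost everywhere convergent subsequence if the productions of all the $\eta_\alpha$ are precompact in $H^{-1}_{\rm loc}$.

For the electrons, the step \eqref{ode} now becomes $v\mapsto v+hF^i$, with no friction. It increases $Z$ by $O(h)$ and multiplies $\eta_\alpha$ by $1+O(h)$. The bound on $Z$ and the local bounds on the entropy productions are therefore uniform in $h$ and $L$, and both limits can be taken as before. The limit satisfies
\[
\int_I\tfrac12Nv^2+c_0^2N\log N\,dr\Big|_0^t\le\int_0^t\!\!\int_INvF\,drd\tau .
\]
The continuity equation gives $\int_IN\log A\,dr\big|_0^t=\int_0^t\int_INva\,drd\tau$. Subtracting $c_0^2$ times this identity yields \eqref{electronenergy}. This completes the proof of Theorem \ref{thmB}. \qed

\begin{remark}
Subsequences appear in Theorem \ref{thmB} because uniqueness of large entropy solutions of \eqref{AE} is not known. Without symmetry, and for radial flows that include the centre, we do not prove the bound \eqref{K} or the compactness of the ions. In those cases Corollary \ref{corA} identifies the electron density, the field and the electric force whenever \eqref{K} holds, but it does not identify the limit of the ion stress. The constants depend on the Debye length, and the quasi-neutral limit beyond shocks is not addressed.
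\end{remark}

\begin{thebibliography}{99}

\bibitem{ACJP} Al\`i, G., Chen, L., J\"ungel, A., \& Peng, Y.-J.: The zero-electron-mass limit in the hydrodynamic model for plasmas. Nonlinear Analysis, 72, 4415-4427 (2010)

\bibitem{ATrelax} Alves, N. J., \& Tzavaras, A. E.: The relaxation limit of bipolar fluid models. Discrete and Continuous Dynamical Systems, 42, 211-237 (2022)

\bibitem{AT} Alves, N. J., \& Tzavaras, A. E.: Zero-electron-mass and quasi-neutral limits for bipolar Euler-Poisson systems. arXiv:2305.00340 (2023)

\bibitem{BGNS} Bardos, C., Golse, F., Nguyen, T. T., \& Sentis, R.: The Maxwell-Boltzmann approximation for ion kinetic modeling. Physica D, 376-377, 94-107 (2018)

\bibitem{chen} Chen, F. F.: Introduction to Plasma Physics and Controlled Fusion, Vol. 1. Plenum Press (1984)

\bibitem{CHLWW} Chen, G.-Q., Huang, F., Li, T., Wang, W., \& Wang, Y.: Global finite-energy solutions of the compressible Euler-Poisson equations for general pressure laws with large initial data of spherical symmetry. arXiv:2305.12615 (2023)

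\bibitem{CHW} Chen, G.-Q., Huang, F., \& Wang, T.-Y.: Isothermal limit of entropy solutions of the Euler equations for isentropic gas dynamics. arXiv:2202.02235 (2022)

\bibitem{CP} Chen, G.-Q., \& Perepelitsa, M.: Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow. Communications on Pure and Applied Mathematics, 63, 1469-1504 (2010)

\bibitem{cordier} Cordier, S.: Global solutions to the isothermal Euler-Poisson plasma model. Applied Mathematics Letters, 8(1), 19-24 (1995)

\bibitem{CPeng} Cordier, S., \& Peng, Y.-J.: Syst\`eme Euler-Poisson non lin\'eaire. Existence globale de solutions faibles entropiques. RAIRO Mod\'elisation Math\'ematique et Analyse Num\'erique, 32, 1-23 (1998)

\bibitem{dafermos} Dafermos, C. M.: The second law of thermodynamics and stability. Archive for Rational Mechanics and Analysis, 70, 167-179 (1979)

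\bibitem{DCL} Ding, X., Chen, G.-Q., \& Luo, P.: Convergence of the fractional step Lax-Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics. Communications in Mathematical Physics, 121, 63-84 (1989)

\bibitem{diperna} DiPerna, R. J.: Convergence of the viscosity method for isentropic gas dynamics. Communications in Mathematical Physics, 91, 1-30 (1983)

\bibitem{FG} Flynn, P., \& Guo, Y.: The massless electron limit of the Vlasov-Poisson-Landau system. arXiv:2301.00919 (2023)

\bibitem{GJP} Goudon, T., J\"ungel, A., \& Peng, Y.-J.: Zero-mass-electrons limits in hydrodynamic models for plasmas. Applied Mathematics Letters, 12(4), 75-79 (1999)

\bibitem{GGPS} Grenier, E., Guo, Y., Pausader, B., \& Suzuki, M.: Derivation of the ion equation. Quarterly of Applied Mathematics, 78, 305-332 (2020)

\bibitem{GP} Guo, Y., \& Pausader, B.: Global smooth ion dynamics in the Euler-Poisson system. Communications in Mathematical Physics, 303, 89-125 (2011)

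\bibitem{HW} Huang, F., \& Wang, Z.: Convergence of viscosity solutions for isothermal gas dynamics. SIAM Journal on Mathematical Analysis, 34, 595-610 (2002)

\bibitem{kato} Kato, T.: On the adiabatic theorem of quantum mechanics. Journal of the Physical Society of Japan, 5, 435-439 (1950)

\bibitem{LT} Lattanzio, C., \& Tzavaras, A. E.: From gas dynamics with large friction to gradient flows describing diffusion theories. Communications in Partial Differential Equations, 42, 261-290 (2017)

\bibitem{LW} LeFloch, P. G., \& Westdickenberg, M.: Finite energy solutions to the isentropic Euler equations with geometric effects. Journal de Math\'ematiques Pures et Appliqu\'ees, 88, 389-429 (2007)

\bibitem{LPS} Lions, P.-L., Perthame, B., \& Souganidis, P. E.: Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates. Communications on Pure and Applied Mathematics, 49, 599-638 (1996)

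\bibitem{LPT} Lions, P.-L., Perthame, B., \& Tadmor, E.: Kinetic formulation of the isentropic gas dynamics and $p$-systems. Communications in Mathematical Physics, 163, 415-431 (1994)

\bibitem{murat} Murat, F.: L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$. Journal de Math\'ematiques Pures et Appliqu\'ees, 60, 309-322 (1981)

\bibitem{XZ} Xi, S., \& Zhao, L.: From bipolar Euler-Poisson system to unipolar Euler-Poisson system in the perspective of mass. arXiv:2002.10867 (2020)

\bibitem{XuZ} Xu, J., \& Zhang, T.: Zero-electron-mass limit of Euler-Poisson equations. Discrete and Continuous Dynamical Systems, 33, 4743-4768 (2013)

\end{thebibliography}
\end{document}
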